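\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Identifiability of finite translation mixtures with dependent regime: a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gassiat and Rousseau showed that a finite translation mixture with completely unknown noise is determined by the law of two observations, provided the joint law of their two labels is an invertible matrix. Their proof and its later extensions rest on the zeros of entire functions and on Hadamard's factorization theorem. We give a short proof of the full theorem that uses no complex analysis. The law of the two observations determines the vector space spanned by the mixture components. The noise distribution is then found by shifting this space as far as possible while keeping a nonzero intersection with itself. The same argument shows that the contrast used to estimate the parameters has a positive definite Hessian, with no condition on the differences between locations.
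\end{abstract}

\noindent{\bf Short title:} Translation mixtures by linear algebra

\section{Introduction}

A finite mixture whose components are left unspecified can only be identified through some additional structure. One such structure is the availability of three conditionally independent measurements, see \citet{HZ} and \citet{AMR}. Another is a Markov dependence between the labels, which identifies the model from three or more consecutive observations, see \citet{GCR} and \citet{AHL}.

A third possibility is to require that the components be translates of one distribution:
\begin{equation}
\label{model}
Y_n=m_{S_n}+\epsilon_n,\qquad n\geq 1.
\end{equation}
Here the hidden labels $S_n$ lie in $\{1,\ldots,k\}$ and $m_1,\ldots,m_k$ are distinct real numbers. The errors $\epsilon_n$ have a common unknown distribution $F$, and are independent of each other and of the labels. With independent and identically distributed labels this is not enough, since $m_{S_n}$ can be absorbed into the noise. In that setting \citet{BMV} and \citet{HWH} assume that $F$ is symmetric. \citet[Theorem~2.1]{GR13} discovered that dependence removes the need for any assumption on $F$. If the matrix $Q$ giving the law of $(S_1,S_2)$ is invertible, then the law of $(Y_1,Y_2)$ determines $k$, the $m_j$, $Q$ and $F$, up to relabelling and a common shift. A revised version of their paper appeared as \citet{GR16}; we quote the numbering of the 2013 version.

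Their proof first eliminates the noise, which yields an identity between the characteristic functions of two candidate laws of $(m_{S_1},m_{S_2})$. It then continues this identity to $\C^2$, compares the complex zeros of the marginal characteristic functions, applies Hadamard's factorization theorem, and removes the remaining exponential factor. The noise distribution is recovered last. \citet{GLL20,GLL22} extend this method to multivariate signals with light tails, and it is the only method of proof that we know of. The general results on hidden Markov models cited above do not apply, because there are only two observations and no Markov assumption.

In this paper we recover $F$ first, and directly. The measures $\mathbb{P}(Y_1\in\cdot\,,\,Y_2\in B)$, as $B$ varies, span the same vector space $W$ as the components $F(\cdot-m_j)$. Distinct translates of $F$ are linearly independent. Hence, when $W$ is shifted to the right, its last nonzero intersection with itself occurs when the leftmost component lands on the rightmost one. This singles out $F$, and the other parameters follow at once. The only analysis needed is a few lines proving the linear independence of translates.

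The ingredients have antecedents. Linear independence of translates is classical, see \citet{YS}; we include its proof. That the rank of a bivariate law counts the components of a mixture is used by \citet{KS} and \citet{KM}, and our first step is the same observation, made for the range instead of the rank. Intersecting shifted copies of a subspace is a known device in blind equalization, where the shifts are integer time delays, see \citet{VTP}. Our contribution is to notice that these ideas suffice for the theorem of Gassiat and Rousseau.

Section~\ref{sec:iden} contains the theorem and its complete proof. Section~\ref{sec:para} is a complement, which applies the argument to the contrast function used for estimation. Its proof is in Appendix~\ref{app}.

\section{The identifiability theorem}
\label{sec:iden}

For a finite signed measure $G$ on $\R$ and $x\in\R$, write $G_x=G(\cdot-x)$. The letters $A$ and $B$ denote Borel subsets of $\R$. After relabelling the states and translating $F$, we may take the locations in \eqref{model} to be increasing, starting from $0$. Accordingly, for $k\geq1$, let $\Theta_k^0$ be the set of pairs $\theta=(m,Q)$ in which
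$$
0=m_1<m_2<\cdots<m_k
$$
and $Q$ is an invertible $k\times k$ matrix whose entries are nonnegative and sum to $1$. When $Q_{j,l}=\mathbb{P}(S_1=j,S_2=l)$, the law of $(Y_1,Y_2)$ is given by
\begin{equation}
\label{law}
P_{\theta,F}(A\times B)=\sum_{j,l=1}^k Q_{j,l}\,F_{m_j}(A)\,F_{m_l}(B).
\end{equation}

\begin{thm}[Gassiat and Rousseau]
\label{ident}
Suppose that $P_{\theta,F}=P_{\tilde\theta,\tilde F}$, where $\theta\in\Theta_k^0$, $\tilde\theta\in\Theta_{\tilde k}^0$, and $F$, $\tilde F$ are arbitrary probability distributions on $\R$. Then $k=\tilde k$, $\theta=\tilde\theta$ and $F=\tilde F$.
\end{thm}

\begin{rem}
\label{longer}
As Gassiat and Rousseau point out, for every $r\geq2$ the law of $(Y_1,\ldots,Y_r)$ then determines that of $(S_1,\ldots,S_r)$.
\end{rem}

\begin{rem}
\label{two}
The two errors need not have the same distribution. If $\epsilon_1$ has law $F$ and $\epsilon_2$ has law $F'$, the law of $(Y_1,Y_2)$ determines $k$, $\theta$, $F$ and $F'$. This case is also covered by \citet{GLL22}.
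\end{rem}

Both remarks are checked at the end of the section. We need one lemma.

\begin{lemma}
\label{indep}
For every probability distribution $F$ on $\R$, the translates $F_x$, $x\in\R$, are linearly independent.
\end{lemma}

\noindent\textit{Proof of Lemma \ref{indep}}

Suppose that $\sum_{j=1}^r c_jF_{x_j}=0$ with distinct $x_j$, and let $\phi_F$ be the characteristic function of $F$. Then $\phi_F(t)\sum_j c_je^{ix_jt}=0$ for all real $t$. Since $\phi_F$ is continuous and $\phi_F(0)=1$, the sum vanishes near $0$. Differentiating it at $0$ gives $\sum_j c_jx_j^p=0$ for $p=0,\ldots,r-1$. This Vandermonde system forces all $c_j$ to be zero. $\Box$

\bigskip
\noindent\textit{Proof of Theorem \ref{ident}}

We show how to recover $k$, $\theta$ and $F$ from $P=P_{\theta,F}$ alone.

\smallskip
\noindent\textit{Step 1: the span of the components.}
Put $u(B)=(F_{m_1}(B),\ldots,F_{m_k}(B))^T$. By Lemma~\ref{indep}, no nonzero vector is orthogonal to all the $u(B)$, so these vectors span $\R^k$. Since $Q$ is invertible, so do the vectors $Qu(B)$. By \eqref{law}, $P(\cdot\times B)=\sum_j (Qu(B))_j\,F_{m_j}$. Therefore
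$$
W:=\Span\{P(\cdot\times B): B\text{ Borel}\}=\Span\{F_{m_1},\ldots,F_{m_k}\}.
$$

\noindent\textit{Step 2: the noise distribution.}
For $x\in\R$, the space
$$
W(x)=\{G\in W: G_x\in W\}
$$
depends only on $P$ and $x$. If $G=\sum_j c_jF_{m_j}$, then $G_x=\sum_j c_jF_{m_j+x}$. By Lemma~\ref{indep}, this lies in $W$ exactly when $c_j=0$ for every $j$ with $m_j+x\notin\{m_1,\ldots,m_k\}$. As $0=m_1<\cdots<m_k$, we obtain
$$
W(m_k)=\Span\{F\}\qquad\text{and}\qquad W(x)=\{0\}\quad\text{for }x>m_k.
$$
Thus $m_k$ is the largest $x$ with $W(x)\neq\{0\}$, and $F$ is the only probability distribution in $W(m_k)$.

\smallskip
\noindent\textit{Step 3: the other parameters.}
By Lemma~\ref{indep}, $\{m_1,\ldots,m_k\}=\{x:F_x\in W\}$. This gives $k$ and $m$, and hence the vectors $u(B)$. Since these span $\R^k$, the values $u(A)^TQu(B)=P(A\times B)$ determine $Q$. $\Box$

\bigskip
For Remark~\ref{longer}, regard the law of $(S_1,\ldots,S_r)$ as an $r$-linear form on $\R^k$. Its value at $(u(B_1),\ldots,u(B_r))$ is $\mathbb{P}(Y_1\in B_1,\ldots,Y_r\in B_r)$, so it is determined as in Step~3.

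For Remark~\ref{two}, we have $P(A\times B)=u(A)^TQu'(B)$, where $u'$ is built from $F'$ as $u$ is from $F$. The vectors $u'(B)$ also span $\R^k$, so Steps~1 and~2 give $F$ as before. Exchanging the two coordinates replaces $Q$ by $Q^T$ and gives $F'$. Step~3 then gives $k$ and $\theta$.

\section{Consequences for the estimation of the parametric part}
\label{sec:para}

\subsection{The contrast function}

For $\theta=(m,Q)$ and real $s,t$, set
$$
\Phi_\theta(s,t)=\sum_{j,l}Q_{j,l}\,e^{i(m_js+m_lt)},\qquad
\phi_{\theta,1}(s)=\Phi_\theta(s,0),\qquad
\phi_{\theta,2}(t)=\Phi_\theta(0,t).
$$
Let $\theta^\star\in\Theta_{k^\star}^0$ and $F^\star$ be the true parameters. Let $w$ be a compactly supported probability density on $\R^2$ that is positive near the origin. \citet[Section~3]{GR13} estimate $\theta^\star$ by minimizing an empirical version of
$$
M(\theta)=\int|\Delta_\theta(s,t)|^2\rho(s,t)\,ds\,dt,
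$$
where $\rho(s,t)=|\phi_{F^\star}(s)\phi_{F^\star}(t)|^2w(s,t)$ and
\begin{equation}
\label{Delta}
\Delta_\theta(s,t)=\Phi_{\theta^\star}(s,t)\phi_{\theta,1}(s)\phi_{\theta,2}(t)
-\Phi_\theta(s,t)\phi_{\theta^\star,1}(s)\phi_{\theta^\star,2}(t).
\end{equation}
For each $k$, these formulas define a smooth function $M$ on the affine space $\{(m,Q):m_1=0,\ \sum_{j,l}Q_{j,l}=1\}$. Derivatives are taken in that space.

\subsection{Uniqueness and nondegeneracy of the minimum}

Consistency and asymptotic normality of their estimator rest on two deterministic properties of $M$. Both follow from the method of Section~\ref{sec:iden}.

\begin{thm}
\label{contrast}
For every $\theta^\star\in\Theta_{k^\star}^0$ and every probability distribution $F^\star$ on $\R$:
\begin{itemize}
\item[(i)] if $\theta\in\Theta_k^0$ and $M(\theta)=0$, then $k=k^\star$ and $\theta=\theta^\star$;
\item[(ii)] the Hessian of $M$ at $\theta^\star$ is positive definite.
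\end{itemize}
\end{thm}

Statement (i) is due to Gassiat and Rousseau. They prove (ii) in their Lemma~2, under an assumption (A1) which requires in addition that the marginals of $Q^\star$ coincide and that the differences $m^\star_j-m^\star_l$, $j\neq l$, be pairwise distinct. Neither condition is needed here, so that equally spaced locations, for example, are allowed. We do not revisit the probabilistic part of their analysis.

\appendix

\section{Proof of Theorem \ref{contrast}}
\label{app}

Note that $\rho$ is positive near the origin.

\medskip
\noindent\textit{Proof of (i).}
If $M(\theta)=0$, then $\Delta_\theta$ vanishes near the origin. Being a finite sum of exponentials, it is real analytic, so it vanishes on $\R^2$. The first product in \eqref{Delta} is the characteristic function of $(Y_1,Y_2)$ when the parameter is $\theta^\star$ and the two errors have characteristic functions $\phi_{\theta,1}$ and $\phi_{\theta,2}$. The second product is the same with $\theta$ and $\theta^\star$ exchanged. These two laws are therefore equal, and Remark~\ref{two} gives $k=k^\star$ and $\theta=\theta^\star$.

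\medskip
\noindent\textit{Proof of (ii).}
We drop the stars, and write $\Phi$, $\phi_1$, $\phi_2$ for the functions at the true parameter. Like Gassiat and Rousseau, we write $\Phi(s,t)=v(s)^TQv(t)$ with $v(s)=(e^{im_js})_{j\leq k}$, and use the standard fact that
\begin{equation}
\label{exp}
\text{the functions $e^{ixs}$ and $se^{ixs}$, $x\in\R$, are linearly independent}
\end{equation}
over $\C$, as functions of $s$ on any nonempty open interval.

Fix a direction $(h,U)\in\R^k\times\R^{k\times k}$ with $h_1=0$ and $\sum_{j,l}U_{j,l}=0$. A dot denotes the derivative in this direction at the true parameter, so that $\dot v_j(s)=ih_js\,e^{im_js}$. Since $\Delta$ vanishes at the true parameter, the second derivative of $M$ in this direction is $2\int|\dot\Delta|^2\rho\geq0$. Suppose that it is zero. We must show that $h=0$ and $U=0$.

Choose an open interval $I$ containing $0$ such that $\phi_1$ and $\phi_2$ do not vanish on $I$ and $\rho>0$ on $I^2$. On $I^2$ we have $\dot\Delta=0$, that is,
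\begin{equation}
\label{lin}
\dot\Phi(s,t)=\big(a(s)+b(t)\big)\Phi(s,t),\qquad
\text{where } a=\dot\phi_1/\phi_1,\quad b=\dot\phi_2/\phi_2.
\end{equation}
Moreover $a(0)=b(0)=\sum_{j,l}U_{j,l}=0$. Expanding $\dot\Phi$ turns \eqref{lin} into
$$
\big[\dot v(s)-a(s)v(s)\big]^TQv(t)=v(s)^T\big[b(t)Qv(t)-Uv(t)-Q\dot v(t)\big].
$$
For fixed $t$, the right-hand side belongs to the complex span $E$ of the functions $s\mapsto e^{im_js}$ on $I$. By \eqref{exp} the vectors $v(t)$, $t\in I$, span $\C^k$, and hence so do the vectors $Qv(t)$. It follows that every coordinate of $\dot v-av$ lies in $E$:
\begin{equation}
\label{inE}
\big(ih_js-a(s)\big)e^{im_js}\in E,\qquad j=1,\ldots,k.
\end{equation}
Since $h_1=m_1=0$, the case $j=1$ gives $a(s)=\sum_l c_le^{im_ls}$ for some constants $c_l$. The coefficient of $se^{im_js}$ in \eqref{inE} is then $ih_j$, so $h=0$ by \eqref{exp}. The case $j=k$ now reads $\sum_l c_le^{i(m_l+m_k)s}\in E$. For $l\geq2$ we have $m_l+m_k>m_k$, whence $c_l=0$. Thus $a$ is constant, and $a(0)=0$ gives $a=0$. Exchanging the two coordinates gives $b=0$. Equation \eqref{lin} reduces to $v(s)^TUv(t)=0$ on $I^2$, and therefore $U=0$. $\Box$

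\end{document}
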